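\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\ot}{\otimes}

\title{On Tensor Powers of Natural Modules for Finite Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We determine the finite groups of Lie type whose natural module, in defining characteristic, is algebraic. They are $\SL_2(q)$, $\SU_3(p)$ for $p$ a prime, $\Sp_4(2)$ and $\Sz(2)$. This settles all of the cases left open by Craven. The proof also produces a $3$-dimensional module for $C_4\times C_4$ that is non-algebraic, although its restriction to every elementary abelian subgroup is algebraic.

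\section{Introduction}

Let $G$ be a finite group and $k$ a field of characteristic $p$. Following Alperin \cite{alperin76}, a $kG$-module is called \emph{algebraic} if its class in the Green ring is a root of a non-zero integer polynomial. Equivalently, only finitely many indecomposable modules, up to isomorphism, occur as summands of its tensor powers. Permutation modules have this property, and Feit \cite{feit80} proved it for the simple modules of $p$-soluble groups.

For a group of Lie type in characteristic $p$, the first module to examine is the natural one. Alperin \cite{alperin79} and Kov\'acs \cite{kovacs} showed that it is algebraic for $\SL_2(q)$. Craven \cite[Theorem A]{craven} showed that it is non-algebraic for all other families except
\[ \SU_3(q),\qquad \SU_4(q),\qquad \SU_5(q),\qquad \Sp_4(q),\qquad \Sz(q).\]
He left open $\SU_3(q)$ for $q\geq 4$, $\SU_4(q)$ and $\SU_5(q)$ for odd $q$, and $\Sp_4(q)$ and $\Sz(q)$ for $q>2$. We know of no later progress on these cases. Here we complete the classification.

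\begin{thma}\label{thm:main} Let $q$ be a power of the prime $p$. Let $G$ be one of $\SL_n(q)$ $(n\geq2)$, $\SU_n(q)$ $(n\geq 3)$, $\Sp_{2n}(q)$ $(n\geq 2)$, $\Omega_{2n+1}(q)$ $(n\geq3)$ and $\Omega_{2n}^\pm(q)$ $(n\geq4)$, or a group of exceptional type over $\F_q$, the Suzuki and Ree groups included. The natural module for $G$ is algebraic if and only if $G$ is one of
\[ \SL_2(q),\qquad \SU_3(p),\qquad \Sp_4(2),\qquad \Sz(2).\]
\end{thma}

For exceptional groups, `natural module' has the meaning given in \cite[Section 5]{craven}; for $\Sz(q)$ it is the $4$-dimensional module. The new content of Theorem \ref{thm:main} is in Theorems \ref{thm:su3} and \ref{thm:rest} below, whose proofs do not use a computer. The most delicate family is $\SU_3(q)$, where the answer depends on whether $q$ is prime.

\begin{thma}\label{thm:su3} Let $V$ be the natural module for $\SU_3(q)$, where $q$ is a power of the prime $p$.
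\begin{enumerate}
\item If $q=p$ then $V$ is algebraic. For odd $p$, so is the restriction to $\SU_3(p)$ of every tilting module for $\SL_3$.
\item If $q\neq p$ then every tensor power of $V$ has an indecomposable summand that occurs in no lower tensor power. In particular, $V$ is non-algebraic.
\end{enumerate}
\end{thma}

The algebraicity of $V$ was known for $p=2$, where the group is soluble, and for $p=3$, by a computer calculation \cite[Section 4]{craven}. Part (ii) is proved on an abelian subgroup of order $q^2$, and for $q=4$ it gives the following.

\begin{cora}\label{cor:c4c4} In characteristic $2$, the group $C_4\times C_4$ has a non-algebraic $3$-dimensional module whose restriction to every elementary abelian subgroup is algebraic.
\end{cora}

By contrast, the exponential growth rate of the non-projective part of the tensor powers is detected on elementary abelian subgroups \cite{bs}. The other four families behave as follows.

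\begin{thma}\label{thm:rest} The natural modules for $\Sp_4(q)$ and $\Sz(q)$ are algebraic if and only if $q=2$. The natural modules for $\SU_4(q)$ and $\SU_5(q)$ are non-algebraic for every $q$.
\end{thma}

The cases of $\Sp_4(2)$, and of $\SU_4(q)$ and $\SU_5(q)$ for even $q$, are asserted in Section 4 of the arXiv version of \cite{craven}. We prove them afresh, for two reasons. The theorem quoted there for $\Sp_4(2)$ concerns odd primes. The unitary argument uses a Klein four subgroup of $\SU_4(2)$ on which the natural module $V$ has indecomposable summands of dimensions $1$ and $3$, and no such subgroup exists: $V^*$ is a Galois conjugate of $V$, whereas the two $3$-dimensional indecomposable modules for a Klein four group are defined over $\F_2$ and are dual to each other.

Theorem \ref{thm:main} also shows that only the four listed types of group can have all of their simple modules algebraic in defining characteristic. The groups $\SL_2(q)$, $\SU_3(2)$, $\Sp_4(2)$ and $\Sz(2)$ do have this property. We do not know whether $\SU_3(p)$ has it for odd $p$.

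\medskip

Section \ref{sec:prelim} collects the results that we quote and two general lemmas. The two parts of Theorem \ref{thm:su3} are proved in Sections \ref{sec:su3p} and \ref{sec:su3q}. Theorem \ref{thm:rest} is proved in Section \ref{sec:odd} for odd $p$ and in Section \ref{sec:even} for $p=2$.

From now on $k$ is an algebraic closure of $\F_p$, and modules are finite dimensional. We write $M\mid N$ if $M$ is isomorphic to a summand of $N$.

\section{Preliminaries and Quoted Results}\label{sec:prelim}

Direct sums, tensor products, summands, duals and restrictions of algebraic modules are algebraic, and a module is algebraic if its restriction to a Sylow $p$-subgroup is; see \cite{feit}. We call a family of modules \emph{bounded} if its members have only finitely many indecomposable summands between them, up to isomorphism.

\begin{thm}[{\cite[Theorems A and B]{craven}}]\label{thm:known} The simple modules for $\SL_2(q)$ are algebraic. The natural module is non-algebraic for every group in Theorem \ref{thm:main} other than $\SL_2(q)$, $\SU_n(q)$ $(n\leq 5)$, $\Sp_4(q)$ and $\Sz(q)$.
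\end{thm}

Thus Theorem \ref{thm:main} follows from Theorems \ref{thm:su3} and \ref{thm:rest}.

\begin{thm}[{\cite[Section 3]{bcr}}]\label{thm:bcr} Let $P$ be a finite $p$-group. If the variety of a $kP$-module $X$ is contained in that of a $kP$-module $Y$, then $X$ lies in the thick subcategory of the stable module category generated by $Y$.
\end{thm}

\begin{thm}[{\cite[Corollary 4.3]{cfp}}]\label{thm:cfp} A tensor product of modules of constant Jordan type has constant Jordan type.
\end{thm}

We need the following standard facts on tilting modules for reductive groups; see \cite{donkin}, \cite[II.10 and II.E]{jantzen} and \cite{steinberg}. An operator with zero $p$th power is said to act \emph{freely} if all of its Jordan blocks have size $p$. Put $\xi=\exp(\pi\sqrt{-1}/p)\in\mathbb C$.

\begin{enumerate}
\item[(T1)] Tilting modules are closed under sums, summands, duals, tensor products and restriction to Levi subgroups. They are defined over $\F_p$ and are determined by their characters. The indecomposable tilting module $T(\lambda)$ is a summand of every tilting module with highest weight $\lambda$. In particular $T(\lambda+\mu)\mid T(\lambda)\ot T(\mu)$.
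\item[(T2)] The Steinberg module $L((p-1)\rho)$ is tilting. It is projective for the split and unitary finite groups over $\F_p$.
\item[(T3)] For $\SL_2$, the weights of $T(m)$ lie in $[-m,m]$. If $m\leq p-2$, a non-trivial unipotent element has a single Jordan block on $T(m)$, of size $m+1$, and the character of $T(m)$ takes a value at least $1$ at $\xi$. If $m\geq p-1$, all Jordan blocks have size $p$ and this value is $0$. If $m\geq p^r-1$, the divided powers $e^{(p^i)}$ $(0\leq i<r)$ of the positive root vector act freely on $T(m)$.
\end{enumerate}

\begin{lem}\label{lem:bounded} If $N$ and $N\ot M$ are algebraic, then the family of modules $N\ot M^{\ot m}$ $(m\geq1)$ is bounded.
\end{lem}
\begin{proof} Since $N\mid N\ot N^*\ot N$, we have $N\ot M^{\ot m}\mid (N\ot M)^{\ot m}\ot (N^*)^{\ot(m-1)}$. This is a summand of a tensor power of the algebraic module $(N\ot M)\oplus N^*$.
\end{proof}

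The next lemma is a variant of the freeness criteria of Adams and Margolis \cite{am} and Anderson and Davis \cite{ad} for modules over the Steenrod algebra. We include a proof because the exact range of degrees matters.

\begin{lem}\label{lem:am} Let $M$ be a finite-dimensional $\Z$-graded vector space, and let $\ell\geq2$ and $d$ be integers. Let $X_1,\dots,X_r$ be commuting homogeneous operators on $M$, of distinct positive degrees, with $X_i^\ell=0$. Suppose that each $X=X_i$ satisfies
\begin{equation}\label{eq:exact}
\text{every homogeneous element of degree at most $d$ killed by $X$ lies in $X^{\ell-1}M$.}
\end{equation}
Then every homogeneous element of degree at most $d$ killed by all of the $X_i$ lies in $(X_1\cdots X_r)^{\ell-1}M$.
\end{lem}
\begin{proof} All elements below are homogeneous. First, an operator $X$ of degree $\alpha$ satisfying \eqref{eq:exact} also satisfies
\begin{equation}\label{eq:exact2}
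\text{if $X^{\ell-1}v=0$ and $\deg v\leq d-(\ell-2)\alpha$, then $v\in XM$.}
\end{equation}
Indeed, if $X^jv=0$ with $1\leq j\leq \ell-1$, then $X^{j-1}v=X^{\ell-1}w$ for some $w$ by \eqref{eq:exact}. So $v-X^{\ell-j}w$ is killed by $X^{j-1}$, and we use induction on $j$.

Let $Y$ be the operator $X_i$ of largest degree, say $\beta$, and put $K=\ker Y$. By induction on $r$, and by \eqref{eq:exact} for $Y$, it suffices to show that each other operator $X$, of degree $\alpha<\beta$, satisfies \eqref{eq:exact} on $K$. Let $u\in K$ have degree $e\leq d$, with $Xu=0$. We argue by induction on $e$.

Write $u=Y^{\ell-1}w_1$. The element $Xw_1$ is killed by $Y^{\ell-1}$ and has degree $e-(\ell-1)\beta+\alpha$, so $Xw_1=Yw_2$ by \eqref{eq:exact2}. Now $X^{\ell-1}w_2$ lies in $K$, is killed by $X$, and has degree $e-\ell(\beta-\alpha)<e$. By induction it equals $X^{\ell-1}\kappa$ with $\kappa\in K$. As $w_2-\kappa$ has degree $e-\ell\beta+\alpha$, \eqref{eq:exact2} gives $w_2-\kappa=Xw_3$. Then $X(w_1-Yw_3)=Y\kappa=0$, so $w_1-Yw_3=X^{\ell-1}w_4$ by \eqref{eq:exact}. Hence $u=X^{\ell-1}Y^{\ell-1}w_4\in X^{\ell-1}K$.
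\end{proof}

\section{$\SU_3(p)$}\label{sec:su3p}

The group $\SU_3(2)$ is soluble, so its simple modules are algebraic by \cite{feit80}. In this section $p$ is odd and $V$ is the natural module for $\SL_3(k)$. Let $P$ be a Sylow $p$-subgroup of $\SU_3(p)$. It is extraspecial of order $p^3$ and exponent $p$. Its centre $Z$ is generated by a transvection $z$, and its non-central elements are regular unipotent.

Write $T(a,b)$ for the indecomposable tilting module of highest weight $a\omega_1+b\omega_2$, and put
\[ T_j=T(p-2+jp,0)\quad(j\geq0),\qquad S=T_0=S^{p-2}(V).\]
The main step is to bound the dimension of the non-projective part of $T_j$ as a $kP$-module.

For a $kP$-module $M$, let $\nu(M)$ be the number of Jordan blocks of $z$ on $M$ of size less than $p$. For an $\SL_3$-module $M$, let $d(M)$ be the value of its formal character at $\mathrm{diag}(\xi,1,\xi^{-1})$. Restricting to a root subgroup $\SL_2$ containing $z$, we see from (T1) and (T3) that
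\begin{equation}\label{eq:nud} 0\leq \nu(M)\leq d(M)\qquad\text{for every tilting module $M$.}\end{equation}

The characters of tilting modules near the walls of the dominant chamber have been studied in detail; see \cite{parker,rasmussen}. We need much less, and a short calculation with the usual Fock space operators is enough.

\begin{lem}\label{lem:dbounded} The numbers $d(T_j)$ are bounded independently of $j$.
\end{lem}
\begin{proof} We work with $\GL_3$. Let $B_0=k$, and let $B_{m+1}$ be the summand of $V\ot B_m$ belonging to the linkage class of $(m+1,0,0)$. Then $B_m$ is tilting with highest weight $(m,0,0)$, so $T_j\mid B_{p-2+jp}$. By \eqref{eq:nud}, it suffices to prove that $d(B_{p-2+jp})$ does not depend on $j$.

Take a complex vector space with basis $e_a$ $(a\in\Z)$, and identify the Weyl character of highest weight $\lambda$ with $e_{\lambda_1+2}\wedge e_{\lambda_2+1}\wedge e_{\lambda_3}$. For $r\in\Z/p\Z$, let $F_r$ be the derivation of the exterior algebra that sends $e_a$ to $e_{a+1}$ if $a\equiv r\bmod p$, and to $0$ otherwise. Multiplication by $\ch V$ is $\sum_rF_r$. In a given polynomial degree, the linkage class of a wedge is determined by the multiset of residues of its indices modulo $p$. Hence
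\[ \ch B_{m+1}=F_{m+2}(\ch B_m).\]

By Weyl's formula, $d(e_a\wedge e_b\wedge e_c)$ is a fixed multiple of the determinant of the three vectors attached to $e_a$, $e_b$ and $e_c$ by the linear map $e_a\mapsto(\xi^a,1,\xi^{-a})$. We may therefore impose the relations $e_{a+2p}=e_a$, which the $F_r$ respect. Put $e_a^\pm=(e_a\pm e_{a+p})/2$, so that $e^\pm_{a+p}=\pm e_a^\pm$. The vectors attached to $e_a^+$ and $e_a^-$ are $(0,1,0)$ and $(\xi^a,0,\xi^{-a})$. So $d$ vanishes on a wedge of the $e_a^\pm$ unless exactly one sign is $+$. The operators $F_r$ do not alter the signs.

The residues for $B_{p-2}$ are $0,0,1$. Up to sign, the only non-zero wedge with these residues and exactly one $+$ is $w=e_0^+\wedge e_0^-\wedge e_1^-$. We have
\[ F_0w=e_1^+\wedge e_0^-\wedge e_1^-,\qquad F_1F_0w=e_2^+\wedge e_0^-\wedge e_1^-+e_1^+\wedge e_0^-\wedge e_2^-,\]
and hence
\[ F_{p-1}\cdots F_1F_0w=e_p^+\wedge e_0^-\wedge e_1^-+e_1^+\wedge e_0^-\wedge e_p^-=w.\]
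The operator $F_{p-1}\cdots F_0$ takes $\ch B_{p-2+jp}$ to $\ch B_{p-2+(j+1)p}$, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:variety} The variety of $S$ as a $kP$-module is contained in that of the permutation module $k[P/Z]$.
\end{lem}
\begin{proof} Varieties are detected on elementary abelian subgroups, where they agree with rank varieties \cite[Sections 5.7 and 5.8]{benson}. So it suffices to show that $\theta=\alpha(g-1)+\beta(z-1)$ acts freely on $S$ whenever $g\in P\setminus Z$ and $\alpha\neq0$.

Identify $V$ with $k[t]/(t^3)$ so that $g=1+t$; then $z\in 1+kt^2$. Grade $V$, and hence $S$, by the degree in $t$. On $S$, the operator $\theta$ is $\alpha D$ plus terms of higher degree, where $D$ is the derivation induced by $t$. Therefore the rank of $\theta^{p-1}$ is at least that of $D^{p-1}$, and we need only show that $D$ acts freely.

Now $D$ is the action of the root vector of a principal $\SL_2$, for which $V\cong T(2)$. As $S\mid V^{\ot(p-2)}$, the module $S$ is tilting for this group. Its character at $\xi$ is $[p][p-1]/[2]=0$, where $[m]=(\xi^m-\xi^{-m})/(\xi-\xi^{-1})$. By (T3), all of its indecomposable summands have highest weight at least $p-1$, so $D$ acts freely.
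\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:su3}(i)] Consider the $kP$-modules $X$ for which there is a constant $c$ such that
\[ \dim \hat H^i(P,X\ot M)\leq c\,\nu(M)\qquad\text{for all $i\in\Z$ and all $kP$-modules $M$.}\]
They form a thick subcategory of the stable category. It contains $k[P/Z]$, by Shapiro's lemma and the equality $\dim\hat H^i(Z,M)=\nu(M)$. By Lemma \ref{lem:variety} and Theorem \ref{thm:bcr}, it contains $S\ot S^*$.

The evaluation map $S\ot S^*\ot M\to M$ is natural in $M$, and splits if $M$ has the form $S\ot M'$. So it also splits for summands of such modules. Since $T_j\mid S\ot T(jp,0)$, we get $T_j\mid S\ot S^*\ot T_j$. Hence
\[ \dim\hat H^0(P,T_j)\leq c\,\nu(T_j)\leq c\,d(T_j),\]
which is bounded by Lemma \ref{lem:dbounded}.

The left-hand side is the dimension of the socle of the non-projective part of $T_j$. This part therefore has bounded dimension. It is defined over $\F_{p^2}$, so it takes only finitely many values up to isomorphism. Thus the $T_j$ form a bounded family of $kP$-modules.

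Now consider any $T(a,b)$. If $a,b\geq p-1$, it is projective for $P$ by (T1) and (T2). If $b\leq p-2\leq a$, then $T(a,b)\mid T_j\ot T(a',b)$ for some $j$ and some $a'\leq p-1$, so these modules form a bounded family. The same holds for their duals $T(b,a)$, and only finitely many weights remain. Hence all tilting modules together form a bounded family of $kP$-modules. They are closed under tensor products, so each is algebraic for $P$, and therefore for $\SU_3(p)$.
\end{proof}

\section{$\SU_3(q)$ for $q$ Not a Prime}\label{sec:su3q}

In this section $p$ is any prime and $q=p^n$ with $n\geq2$. Let $V=k[t]/(t^3)$, with basis $x=1$, $y=t$, $z=t^2$, and let $x^*,y^*,z^*$ be the dual basis. The units $g(a,b)=1+at+bt^2$ form an abelian algebraic subgroup $A$ of $\SL(V)$. Put
\[ \Gamma=\{g(a,b) : a^q=a,\ b^q+b=a^2\}.\]
This group has order $q^2$. On $\F_{q^2}[t]/(t^3)$ it preserves the non-degenerate Hermitian form given by the coefficient of $t^2$ in $f(t)\bar f'(-t)$, where the bar raises coefficients to the $q$th power. So $\Gamma\leq\SU_3(q)$, and $V$ is the restriction of the natural module.

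Let $W=\langle x,z\rangle$, and let $\mathbf H=\SL(W)$, acting trivially on $y$. The elements $g(0,b)$ form a root subgroup of $\mathbf H$. Fix a non-trivial element $g_0=g(0,b_0)$ of $\Gamma$.

For $m,l\geq0$, put
\[ M=V^{\ot m}\ot (V^*)^{\ot l},\qquad u=y^{\ot m}\ot(y^*)^{\ot l}\in M.\]
We shall prove that if $m>l$, then every $\Gamma$-invariant functional on $M$ vanishes at $u$. To do so we compare $\Gamma$ with the $n$th Frobenius kernel of $A$, in the spirit of Lin and Nakano \cite{ln}.

Grade $M$ by giving $x,y,z$ the degrees $-1,0,1$, and $x^*,y^*,z^*$ the degrees $1,0,-1$. The action of $A$ on $M$ has the form
\[ g(a,b)=\sum_{i,j\geq0}a^ib^j\delta_{ij},\]
where the $\delta_{ij}$ commute and $\delta_{ij}$ has degree $i+2j$. Let $\Lambda$ be the span of the $\delta_{ij}$ with $i,j<q$. It is an algebra, being the image of the group algebra of the Frobenius kernel $a^q=b^q=0$. Let $\Lambda^+$ be the span of these operators with $(i,j)\neq(0,0)$, and put $\Delta=\delta_{q-1,q-1}$. The operator $\Delta$ spans the part of $\Lambda$ of degree $3(q-1)$.

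\begin{lem}\label{lem:norm} Let $\phi$ be a functional on $M$ supported in a single degree $d\geq q-1$. If $\phi$ vanishes on $\Lambda^+M$, then $\phi=\psi\circ\Delta$ for some functional $\psi$ supported in degree $d+3(q-1)$.
\end{lem}
\begin{proof} The module $M$ is tilting for $\mathbf H$, and its degrees are its weights. The operators $\delta_{0,p^i}$ $(0\leq i<n)$ are the divided powers $e^{(p^i)}$ for $\mathbf H$. By (T3), $M$ is the sum of a graded submodule on which they act freely and a graded submodule with degrees in $[-(q-2),q-2]$. So their transposes satisfy \eqref{eq:exact} on $M^*$, in degrees at most $-(q-1)$, with $\ell=p$.

Suppose that $p$ is odd. The elements $g(a,a^2/2)=\exp(at)$ form a root subgroup of a principal $\SL_2$. For this group $M$ is tilting, and its weights are twice its degrees. So the same conclusion holds for the corresponding divided powers, namely the coefficients of $a^{p^i}$ in $g(a,a^2/2)$ for $0\leq i<n$. Altogether we have $2n$ operators in $\Lambda^+$, of the distinct degrees $p^i$ and $2p^i$. In this case we take $\ell=p$.

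Suppose that $p=2$. Then we take $\ell=4$ and use the $n$ operators $X_i=\delta_{2^i,0}$ $(0\leq i<n)$, of degrees $2^i$. Since $g(a,0)^2=g(0,a^2)$, we have $X_i^2=\delta_{0,2^i}$, and so $X_i^4=0$. Let $X$ be the transpose of $X_i$, and let $v\in M^*$ be homogeneous of degree at most $-(q-1)$, with $Xv=0$. By the first paragraph, $v=X^2w$ for some homogeneous $w$. The element $Xw$ is killed by $X^2$ and has smaller degree than $v$, so $Xw=X^2w'$. Thus $v=X^3w'$, and \eqref{eq:exact} holds with $\ell=4$.

In both cases the product of the $(\ell-1)$th powers of the chosen operators lies in $\Lambda$ and has degree $3(q-1)$, so it is a multiple of $\Delta$. Now apply Lemma \ref{lem:am} to $\phi$, which has degree $-d$ in $M^*$.
\end{proof}

The next lemma is the only place where the hypothesis $q\neq p$ is used.

\begin{lem}\label{lem:radical} If $m>l$ and $l\leq p-2$, then $u\in\Lambda^+M$.
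\end{lem}
\begin{proof} We first choose $i$, with $0\leq i\leq m$, so that the least non-negative residue of $m-i$ modulo $q$ exceeds $l+i$. Let $r$ be the residue of $m$. If $r>l$, take $i=0$. Otherwise $m\geq q+r$, and we take $i=r+1$. The residue of $m-i$ is then $q-1$, while $l+i\leq 2p-3<q-1$.

Let $\phi$ be a functional vanishing on $\Lambda^+M$; we must show that $\phi(u)=0$. For each $v\in M$, the polynomial $\phi(g(a,b)v)$ is invariant under translation by the Frobenius kernel. So it is a polynomial in $a^q$ and $b^q$.

Reorder the tensor factors so that $u=w\ot y^{\ot(m-i)}$, where $w=y^{\ot i}\ot(y^*)^{\ot l}$. Since $g(s,0)^{-1}y=y-sz$ and $g(s,0)^{-1}y^*=y^*+sx^*$, we can write $g(s,0)^{-1}w=\sum_{j=0}^{l+i}s^jw_j$. As $g(s,0)x=x+sy$, we get
\[ \phi\bigl(w\ot(x+sy)^{\ot(m-i)}\bigr)=\sum_{j=0}^{l+i}s^j\,\phi\bigl(g(s,0)(w_j\ot x^{\ot(m-i)})\bigr)\in\sum_{j=0}^{l+i}s^j\,k[s^q].\]
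The coefficient of $s^{m-i}$ is $\phi(u)$ on the left, and is $0$ on the right by the choice of $i$.
\end{proof}

\begin{prop}\label{prop:vanish} If $m>l$, then $\phi(u)=0$ for every $\Gamma$-invariant functional $\phi$ on $M$.
\end{prop}
\begin{proof} Suppose first that $l\leq p-2$. On $\Gamma$ we may reduce monomials using $a^q=a$ and $b^q=a^2-b$. This gives
\[ g(a,b)=\sum_{0\leq i,j<q}a^ib^j\gamma_{ij}\qquad\text{for }g(a,b)\in\Gamma,\]
where $\gamma_{00}=1$, and $\gamma_{ij}-\delta_{ij}$ is a sum of operators of degree at least $i+2j+q-1$. The $q^2$ reduced monomials form a basis of the functions on $\Gamma$. Hence $\phi\circ\gamma_{ij}=0$ for $(i,j)\neq(0,0)$.

For fixed $a$, the possible values of $b$ form a coset of a $1$-dimensional $\F_q$-space. So the sum of a reduced monomial over $\Gamma$ is non-zero precisely when it is $a^{q-1}b^{q-1}$. Thus $\gamma=\gamma_{q-1,q-1}$ is a non-zero multiple of $\sum_{g\in\Gamma}g$. In particular $\gamma u=0$, because $g_0$ fixes $u$.

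Let $d$ be the largest degree in which $\phi$ has a non-zero component $\phi_d$, and suppose that $d\geq q-1$. The equations $\phi\circ\gamma_{ij}=0$ show that $\phi_d$ vanishes on $\Lambda^+M$. By Lemma \ref{lem:norm}, $\phi_d=\psi\circ\Delta$. The functional $\psi\circ\gamma$ is $\Gamma$-invariant, vanishes at $u$, and agrees with $\phi$ in all degrees at least $d$. Subtracting it from $\phi$ and repeating, we may assume that $\phi$ vanishes in all degrees at least $q-1$.

By Lemma \ref{lem:radical}, $u=\sum\delta_{ij}v_{ij}$, summed over $i,j<q$ with $(i,j)\neq(0,0)$. Since $u$ has degree $0$, we may take $v_{ij}$ of degree $-(i+2j)$. Then $u-\sum\gamma_{ij}v_{ij}$ lies in degrees at least $q-1$, and so $\phi(u)=0$.

Now suppose that $l\geq p-1$, and use induction on $l$. Put
\[ c=x\ot x^*+y\ot y^*+z\ot z^*,\qquad c'=c-y\ot y^*\in W\ot W^*.\]
Then $c$ is fixed by $\Gamma$ and $c'$ is fixed by $\mathbf H$. Pair $p-1$ of the factors $V$ of $M$ with $p-1$ of the factors $V^*$. Let $u'$ be obtained from $u$ by replacing $y\ot y^*$ with $c'$ in each pair. Let $\varepsilon$ be the $\Gamma$-endomorphism of $M$ that averages over all permutations of the chosen factors $V$ and, independently, of the chosen factors $V^*$. Note that $\varepsilon u=u$.

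The vector $\varepsilon u'$ is fixed by $g_0$. It lies in an $\mathbf H$-submodule isomorphic to $S^{p-1}(W)\ot S^{p-1}(W^*)$, on which $g_0-1$ acts freely. So $\varepsilon u'\in(g_0-1)M$, and $\phi(\varepsilon u')=0$.

On the other hand, expanding $c'=c-y\ot y^*$ writes $u'$ as $\pm u$ plus terms containing $j\geq1$ copies of $c$. Inserting copies of $c$ is a $\Gamma$-homomorphism. So $\phi\circ\varepsilon$ kills each such term, by the inductive hypothesis for $(m-j,l-j)$. Hence $\phi(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:su3}(ii)] Let $r<m$, and let $f:V^{\ot m}\to V^{\ot r}$ be a $\Gamma$-homomorphism. We claim that
\begin{equation}\label{eq:image} f(y^{\ot m})\in(g_0-1)V^{\ot r}.\end{equation}

We use the first fundamental theorem for $\SL_2$, which holds in every characteristic \cite{dp}. It shows that the $\mathbf H$-invariant functionals on $V^{\ot r}$ are spanned by place permutations of tensor products of copies of $y^*$ and of $\omega=x^*\ot z^*-z^*\ot x^*$. Up to sign, $\omega$ is the image of $y$ under the $\SL(V)$-homomorphism $V\cong\Lambda^2(V^*)\to V^*\ot V^*$. Suppose that $\mu$ is such a product, with $l$ factors $y^*$ and $j$ factors $\omega$. Then $\mu(f(y^{\ot m}))$ is the value of a $\Gamma$-invariant functional at $y^{\ot(m+j)}\ot(y^*)^{\ot l}$. As $l\leq r<m$, this value is $0$ by Proposition \ref{prop:vanish}.

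Write $V^{\ot r}=X_0\oplus X_1$ as an $\mathbf H$-module, where $X_0$ is trivial and $X_1$ has no trivial summand. We have just shown that $f(y^{\ot m})\in X_1$. By (T3), $g_0$ has no Jordan block of size $1$ on $X_1$, so its fixed points there lie in $(g_0-1)X_1$. This proves \eqref{eq:image}.

Suppose that every indecomposable summand of $V^{\ot m}$ occurs in a lower tensor power, either for $\Gamma$ or for $\SU_3(q)$. Then the identity of $V^{\ot m}$ is a sum of $\Gamma$-homomorphisms that factor through lower tensor powers. So $y^{\ot m}\in(g_0-1)V^{\ot m}$ by \eqref{eq:image}. This is impossible, since $(y^*)^{\ot m}$ is $g_0$-invariant and takes the value $1$ at $y^{\ot m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:c4c4}] Take $q=4$. As $g(a,b)^2=g(0,a^2)$, we have $\Gamma\cong C_4\times C_4$, and all involutions of $\Gamma$ have the form $g(0,b)$. We have just seen that $V$ is non-algebraic for $\Gamma$. The involutions generate a subgroup of $\SL_2(4)\leq\mathbf H$, on which $V\cong k\oplus W$ is algebraic by Theorem \ref{thm:known}.
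\end{proof}

\section{Symplectic and Unitary Groups in Odd Characteristic}\label{sec:odd}

This section and the next use the same principle. In a bounded family of modules, a fixed vector cannot vanish to arbitrarily high order at a point of the variety unless it vanishes near that point. However, the order of vanishing of the tensor powers of a fixed vector grows. The idea is modelled on Nori's theorem \cite{nori} that finite vector bundles are semistable of degree $0$.

We start with some notation, valid for all $p$. Let $E$ be an elementary abelian $p$-group, and let $\alpha,\beta,\beta'\in\Hom(E,k)$. Let $V(\alpha,\beta,\beta')$ be the $kE$-module with basis $v_1,\dots,v_4$ on which $g\in E$ fixes $v_1$ and $v_2$, and acts by
\[ v_3\mapsto v_3+\beta'(g)v_1,\qquad v_4\mapsto v_4+\alpha(g)v_1+\beta(g)v_2.\]
If $\beta=\beta'$, this action preserves the alternating form that pairs $v_1$ with $v_4$ and $v_2$ with $v_3$.

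Put $v_{ij}=v_i\wedge v_j$, and suppress the argument $g$. On the exterior square, $g-1$ kills $v_{12}$ and $v_{13}$, and acts by
\begin{equation}\label{eq:wedge}
\begin{gathered}
v_{14}\mapsto\beta v_{12},\qquad v_{23}\mapsto-\beta'v_{12},\qquad v_{24}\mapsto-\alpha v_{12},\\
v_{34}\mapsto-\alpha v_{13}-\beta v_{23}+\beta'v_{14}+\beta\beta'v_{12}.
\end{gathered}
\end{equation}
Let $Q$ be the quotient of the exterior square by the submodule $\langle v_{12},v_{23},v_{24}\rangle$. It has basis $v_{34},v_{13},v_{14}$. On $Q$, the operator $g-1$ sends $v_{34}$ to $-\alpha v_{13}+\beta'v_{14}$ and kills the other two basis vectors.

\begin{prop}\label{prop:odd} If $q$ is odd, then the natural modules for $\Sp_4(q)$, $\SU_4(q)$ and $\SU_5(q)$ are non-algebraic.
\end{prop}
\begin{proof} We have $\Sp_4(p)\leq\Sp_4(q)\leq\SU_4(q)\leq\SU_5(q)$. Natural modules restrict to natural modules along this chain, apart from a trivial summand at the last step. So it suffices to treat $\Sp_4(p)$.

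This group contains $E=\langle g,h\rangle\cong C_p\times C_p$, acting on the natural module as $V=V(\alpha,\beta,\beta)$, where $(\alpha,\beta)$ takes the value $(0,1)$ at $g$ and $(1,0)$ at $h$. Suppose that $V$ is algebraic. As $p$ is odd, $\Lambda^2(V)\mid V^{\ot2}$, so $M=\Lambda^2(V)^{\ot(p-1)}$ is algebraic too.

The vector $u=v_{13}^{\ot(p-1)}\in M$ is fixed by $E$. By \eqref{eq:wedge} we have $h^iv_{34}=v_{34}-iv_{13}$. Summing over $i\in\F_p$ gives $u=(h-1)^{p-1}f$, where $f=-v_{34}^{\ot(p-1)}$.

Let $R=k[[s]]$, write $X_R=R\ot X$, and put $\theta=(h-1)+s(g-1)$, so that $\theta^p=0$. We claim that
\begin{equation}\label{eq:order} u^{\ot m}=\theta^{p-1}F+s^mU\qquad\text{for some }F,U\in(M^{\ot m})_R.\end{equation}
This is trivial for $m=0$. If it holds for $m$, then applying $\theta$ gives $\theta U=0$, so the constant term $U_0$ of $U$ is fixed by $h$. Therefore
\[ U\ot u\equiv U_0\ot u=(h-1)^{p-1}(U_0\ot f)\equiv\theta^{p-1}(U_0\ot f)\pmod s.\]
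Also $(\theta^{p-1}F)\ot u=\theta^{p-1}(F\ot u)$, because $u$ is fixed by $E$. So \eqref{eq:order} holds for $m+1$.

For any $kE$-module $X$, the subspaces $X\cap(\theta^{p-1}X_R+s^jX_R)$ decrease with $j$, and their intersection is $X\cap\theta^{p-1}X_R$. As $X$ is finite dimensional, they equal this intersection for all large $j$. The construction respects direct sums, so a single $j$ works for a whole bounded family. By \eqref{eq:order}, we get $u^{\ot m}\in\theta^{p-1}(M^{\ot m})_R$ for some $m\geq1$. Passing to the quotient $Q^{\ot r}$, where $r=m(p-1)$, we find that $v_{13}^{\ot r}\in\theta^{p-1}(Q^{\ot r})_R$.

The module $Q\cong kE/\mathrm{rad}^2(kE)$ has constant Jordan type, and hence so does $Q^{\ot r}$, by Theorem \ref{thm:cfp}. Thus the rank of $(\lambda(h-1)+\mu(g-1))^{p-1}$ on $Q^{\ot r}$ does not depend on $[\lambda:\mu]\in\mathbb P^1$. It follows that the condition that its image contains $v_{13}^{\ot r}$ is Zariski closed. The condition holds at the generic point $[1:s]$, so it holds at $[0:1]$. In particular, $v_{13}^{\ot r}\in(g-1)Q^{\ot r}$. But $v_{13}$ spans a trivial $\langle g\rangle$-summand of $Q$, and this is a contradiction.
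\end{proof}

\section{Symplectic, Suzuki and Unitary Groups in Characteristic $2$}\label{sec:even}

In this section $p=2$. The exterior square of $V$ need no longer be a summand of $V^{\ot 2}$, so we look for a suitable exterior square as a tensor factor of a summand of $V^{\ot3}$.

For an elementary abelian $2$-group $E$, we identify $\Hom(E,k)$ with $H^1(E,k)$. Then $H=H^*(E,k)$ is the symmetric algebra on this space. For $b\in\Hom(E,k)$, we write $b^{[2]}$ for the homomorphism $g\mapsto b(g)^2$, to distinguish it from the square of $b$ in $H$.

\begin{prop}\label{prop:test} Let $E$ be an elementary abelian $2$-group, and let $a,b,b',\alpha,\beta,\beta'\in\Hom(E,k)$. Suppose that $b$, $\alpha$ and $\beta'$ are linearly independent, and that $\beta$ lies in the span of $b$ and $\beta'$. Put
\[ N=V(a,b,b'),\qquad M=\Lambda^2\bigl(V(\alpha,\beta,\beta')\bigr).\]
Then $N$ and $N\ot M$ are not both algebraic.
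\end{prop}
\begin{proof} Consider the prime ideals $\mathfrak p=(b)$ and $\mathfrak q=(b,\beta')$ of $H$. We have $\beta'\notin\mathfrak p$, $\beta\in\mathfrak q$ and $\alpha\notin\mathfrak q$.

Let $g_1,\dots,g_r$ be a basis of $E$, with dual basis $\eta_1,\dots,\eta_r\in H^1(E,k)$. The minimal resolution of $k$ identifies the $H$-module $H^*(E,X)$ with the cohomology of $H\ot X$, with differential $\theta=\sum_i\eta_i\ot(g_i-1)$.

For $X=N$, the differential maps $H\ot\langle v_3,v_4\rangle$ to $H\ot\langle v_1,v_2\rangle$ with determinant $bb'\in\mathfrak p$. Its cokernel is a summand of $H^*(E,N)$, so $H^*(E,N)_{\mathfrak p}\neq0$. In particular,
\begin{equation}\label{eq:ann} \text{the annihilator of $1_N\in\Ext^*_{kE}(N,N)$ in $H$ is contained in $\mathfrak p$.}\end{equation}

For $X=M$, \eqref{eq:wedge} gives $\theta v_{14}=\beta v_{12}$, $\theta v_{23}=\beta'v_{12}$, $\theta v_{24}=\alpha v_{12}$ and
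\[ \theta v_{34}=\alpha v_{13}+\beta v_{23}+\beta'v_{14}+\gamma v_{12}\]
for some $\gamma\in H^1(E,k)$. Hence $c_1=\alpha v_{14}+\beta v_{24}$ and $c_2=\alpha v_{23}+\beta'v_{24}$ are cocycles, and
\[ \theta(\alpha v_{34}+\gamma v_{24})=\alpha^2v_{13}+\beta'c_1+\beta c_2.\]
Let $u:k\to M$ be the homomorphism given by the fixed vector $v_{13}$. The last equation says that $\alpha^2u\in\mathfrak qH^*(E,M)$. Taking cup products, and localizing at $\mathfrak q$, we get
\begin{equation}\label{eq:order2} 1_N\ot u^{\ot m}\in\mathfrak q^m\Ext^*_{kE}(N,N\ot M^{\ot m})_{\mathfrak q}\qquad\text{for all }m\geq1.\end{equation}

For any module $X$, the $H$-module $L=\Ext^*_{kE}(N,X)$ is finitely generated. So $\bigcap_j\mathfrak q^jL_{\mathfrak q}=0$, by Krull's intersection theorem. Since $\Hom_{kE}(N,X)$ is finite dimensional, its image in $L_{\mathfrak q}$ meets $\mathfrak q^jL_{\mathfrak q}$ trivially for large $j$. As before, a single $j$ works for all $X$ in a bounded family.

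Suppose that $N$ and $N\ot M$ are algebraic. By Lemma \ref{lem:bounded} and \eqref{eq:order2}, there are $m\geq1$ and $\sigma\in H\setminus\mathfrak q$ with $\sigma\cdot(1_N\ot u^{\ot m})=0$.

Let $J(\alpha)$ be the $2$-dimensional module with extension class $\alpha$. The quotient of $J(\alpha)\ot J(\beta')$ by the tensor product of the two trivial submodules is $Q$, and the preimage of the line spanned by $v_{13}$ is a copy of $J(\beta')$. Pulling this extension back along $M\to Q$ gives $\lambda\in\Ext^1_{kE}(M,k)$ with $\lambda\circ u=\beta'$. Composing with $1_N\ot\lambda^{\ot m}$, we deduce that $\sigma(\beta')^m$ annihilates $1_N$. As $\sigma(\beta')^m\notin\mathfrak p$, this contradicts \eqref{eq:ann}.
\end{proof}

Now let $\G=\Sp_4(k)$, with natural module $V=L(\omega_1)$. Let $x(a,b)\in\G$ be the element that fixes $v_1$ and $v_2$, and acts by $v_3\mapsto v_3+bv_1$ and $v_4\mapsto v_4+av_1+bv_2$. It is the product of a long root element with parameter $a$ and a short root element with parameter $b$.

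Let $\tau$ be the special isogeny of $\G$, whose square is the Frobenius map \cite{steinberg}. It interchanges long and short root subgroups, squaring the parameters of the short ones. Thus
\[ \tau(x(a,b))=x(b^2,a).\]
The fixed-point group of $\tau^{2r+1}$ is $\Sz(2^{2r+1})$. Twisting by $\tau$ gives $V^\tau=L(\omega_2)$ and $L(\omega_2)^\tau=L(2\omega_1)$, and $V\ot V^\tau$ is the Steinberg module. Put
\[ M=\Lambda^2(V^\tau).\]
The use of $\tau$ to treat the symplectic and Suzuki groups together goes back to Chastkofsky and Feit \cite{cf}. The next lemma is in the spirit of the results on special isogenies in \cite{ds}.

\begin{lem}\label{lem:cube} As $\G$-modules, $V^{\ot3}\cong(V\ot M)\oplus2\cdot(V\ot V^\tau)\oplus2\cdot V$.
\end{lem}
\begin{proof} Counting weights gives $\ch(V^{\ot2})=\ch M+2\ch V^\tau+2$, so the two sides have the same character. By (T1) and (T2), it suffices to show that $V\ot M$ is tilting.

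The short root subgroups generate a quotient of $\SL_2\times\SL_2$, which acts on $V$ as the tensor product of its two natural modules. Their first Frobenius kernels lie in $\ker\tau$, so $V$ is simple for the group scheme $\ker\tau$. Hence $\Hom_\G(V,V\ot X^\tau)\cong\Hom_\G(k,X)$ for every $\G$-module $X$.

Take $X$ to be the dual Weyl module $\nabla(\omega_2)$, which has socle $L(\omega_2)$ and trivial quotient. The composition factors of $V\ot X^\tau$ are $L(3\omega_1)$ and $V$, and $V$ is not a submodule. So $V\ot X^\tau$ embeds in $\nabla(3\omega_1)$. Both have dimension $20$, so they are isomorphic.

Finally, $\Lambda^2(V)$ has a trivial submodule with quotient $X$. So $V\ot M$ has a good filtration, with factors $V$ and $\nabla(3\omega_1)$. Since it is self-dual, it is tilting.
\end{proof}

\begin{prop}\label{prop:spsz} If $q>2$ is even, then the natural module for $\Sp_4(q)$ is non-algebraic. So is the natural module for $\Sz(q)$, when $q=2^{2r+1}$ and $r\geq1$.
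\end{prop}
\begin{proof} In the two cases, take $E$ to be
\[ \{x(a,b):a,b\in\F_q\}\leq\Sp_4(q)\qquad\text{and}\qquad\{x(b^{2^{r+1}},b):b\in\F_q\}\leq\Sz(q).\]
Regard the two coordinates $a$ and $b$ as elements of $\Hom(E,k)$. Then $b$, $b^{[2]}$ and $a$ are linearly independent, because distinct automorphisms of $\F_q$ are linearly independent. For $\Sz(q)$, this uses the fact that $0$, $1$ and $r+1$ are distinct modulo $2r+1$.

On $E$ we have $V=V(a,b,b)$ and $M=\Lambda^2(V(b^{[2]},a,a))$. If $V$ were algebraic, then $V\ot M$ would be algebraic by Lemma \ref{lem:cube}. This contradicts Proposition \ref{prop:test}.
\end{proof}

\begin{prop}\label{prop:su4} If $q$ is even, then the natural modules for $\SU_4(q)$ and $\SU_5(q)$ are non-algebraic.
\end{prop}
\begin{proof} Since $\Sp_4(q)\leq\SU_4(q)\leq\SU_5(q)$, Proposition \ref{prop:spsz} leaves only the natural module $N$ for $\SU_4(2)$. Use the Hermitian form that pairs $v_1$ with $v_4$ and $v_2$ with $v_3$. Then $\SU_4(2)$ contains $E=\F_2\times\F_4$, acting on $N$ as $V(a,b,b^{[2]})$, where $a$ and $b$ are the two projections. Again $a$, $b$ and $b^{[2]}$ are linearly independent.

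For $\GL_4$ in characteristic $2$, the partition $(2,1)$ is not linked to $(3)$ or to $(1,1,1)$. So $\nabla(2,1)\mid N^{\ot3}$, and $N\ot\Lambda^2(N)\cong\nabla(2,1)\oplus\Lambda^3(N)$. On $\SU_4(2)$ we have $\Lambda^3(N)\cong N^*$. Hence if $N$ were algebraic, then so would be $N\ot\Lambda^2(N)$. This contradicts Proposition \ref{prop:test}, applied with $(\alpha,\beta,\beta')=(a,b,b^{[2]})$.
\end{proof}

It remains to treat $\Sp_4(2)$ and $\Sz(2)$.

\begin{prop}\label{prop:q2} In characteristic $2$, all simple modules for $\Sp_4(2)$ and $\Sz(2)$ are algebraic.
\end{prop}
\begin{proof} The group $\Sz(2)$ has cyclic Sylow $2$-subgroups, so all of its modules are algebraic.

For $\Sp_4(2)$, let $\Pi$ be the permutation module of $k$-valued functions on the sixteen vectors of the $\F_2$-form of $V^\tau$. Filter $\Pi$ by polynomial degree. As $V^\tau$ is self-dual, the layers are its exterior powers $k$, $V^\tau$, $M$, $V^\tau$ and $k$.

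Let $\Pi'$ consist of the functions that vanish at $0$ and have sum $0$. Then $\Pi\cong k\oplus k\oplus\Pi'$, and $\Pi'$ is a complement to the constants in the space of functions of degree at most $3$. So $\Pi'$ has a filtration with layers $V^\tau$, $M$ and $V^\tau$. The Steinberg module $V\ot V^\tau$ is projective and injective, so Lemma \ref{lem:cube} gives
\[ V\ot\Pi\cong(V\ot M)\oplus2\cdot(V\ot V^\tau)\oplus2\cdot V\cong V^{\ot3}.\]
Every positive tensor power of $V$ therefore has the form $V\ot\Pi^{\ot m}$ or $V^{\ot2}\ot\Pi^{\ot m}$. Permutation modules form a bounded family, so $V$ is algebraic. As $\tau$ restricts to an automorphism of $\Sp_4(2)$, the other simple modules $k$, $V^\tau$ and $V\ot V^\tau$ are algebraic too.
\end{proof}

Propositions \ref{prop:odd}, \ref{prop:spsz}, \ref{prop:su4} and \ref{prop:q2} together prove Theorem \ref{thm:rest}. With Theorems \ref{thm:su3} and \ref{thm:known}, this proves Theorem \ref{thm:main}.

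\begin{thebibliography}{99}

\bibitem{am} J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971), 271--282.

\bibitem{alperin76} J.~L. Alperin, \emph{On modules for the linear fractional groups}, International Symposium on the Theory of Finite Groups, 1974, Tokyo (1976), 157--163.

\bibitem{alperin79} J.~L. Alperin, \emph{Projective modules for $\SL(2,2^n)$}, J.~Pure Appl.\ Algebra \textbf{15} (1979), 219--234.

\bibitem{ad} D.~W. Anderson and D.~M. Davis, \emph{A vanishing theorem in homological algebra}, Comment.\ Math.\ Helv.\ \textbf{48} (1973), 318--327.

\bibitem{benson} D.~J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem{bcr} D.~J. Benson, J.~F. Carlson and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund.\ Math.\ \textbf{153} (1997), 59--80.

\bibitem{bs} D.~J. Benson and P.~Symonds, \emph{The non-projective part of the tensor powers of a module}, J.~London Math.\ Soc.\ \textbf{101} (2020), 828--856.

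\bibitem{cfp} J.~F. Carlson, E.~M. Friedlander and J.~Pevtsova, \emph{Modules of constant Jordan type}, J.~Reine Angew.\ Math.\ \textbf{614} (2008), 191--234.

\bibitem{cf} L.~Chastkofsky and W.~Feit, \emph{On the projective characters in characteristic $2$ of the groups $\mathrm{Suz}(2^m)$ and $\Sp_4(2^n)$}, Publ.\ Math.\ IH\'ES \textbf{51} (1980), 9--35.

\bibitem{craven} D.~A. Craven, \emph{On tensor products of simple modules for simple groups}, Algebr.\ Represent.\ Theory \textbf{16} (2013), 377--404. References here are to the version arXiv:1102.3447.

\bibitem{dp} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv.\ Math.\ \textbf{21} (1976), 330--354.

\bibitem{donkin} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math.~Z.\ \textbf{212} (1993), 39--60.

\bibitem{ds} M.~F. Dowd and P.~Sin, \emph{On representations of algebraic groups in characteristic two}, Comm.\ Algebra \textbf{24} (1996), 2597--2686.

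\bibitem{feit80} W.~Feit, \emph{Irreducible modules of $p$-solvable groups}, Proc.\ Sympos.\ Pure Math.\ \textbf{37} (1980), 405--412.

\bibitem{feit} W.~Feit, \emph{The representation theory of finite groups}, North-Holland, 1982.

\bibitem{jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{kovacs} L.~G. Kov\'acs, \emph{Some indecomposables for $\SL_2$}, Research Report 11, Australian National University, 1981.

\bibitem{ln} Z.~Lin and D.~K. Nakano, \emph{Complexity for modules over finite Chevalley groups and classical Lie algebras}, Invent.\ Math.\ \textbf{138} (1999), 85--101.

\bibitem{nori} M.~V. Nori, \emph{On the representations of the fundamental group}, Compositio Math.\ \textbf{33} (1976), 29--41.

\bibitem{parker} A.~Parker, \emph{Some remarks on a result of Jensen and tilting modules for $\SL_3(k)$ and $q$-$\GL_3(k)$}, arXiv:0809.2249.

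\bibitem{rasmussen} T.~E. Rasmussen, \emph{Multiplicities of second cell tilting modules}, J.~Algebra \textbf{288} (2005), 1--19.

\bibitem{steinberg} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math.~J.\ \textbf{22} (1963), 33--56.

\end{thebibliography}

\end{document}
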